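# A short proof of the Golan–Sapir theorem on maximal subgroups of Thompson's group $F$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golan and Sapir proved that exactly three subgroups of Thompson's group $F$ contain Jones' subgroup $\vec F$. They deduced that $F$ has a maximal subgroup of infinite index, isomorphic to $F_3$, that fixes no point of $(0,1)$. We give a short elementary proof. To each element of $F$ we attach a finite set of "jumps", which is empty exactly for the elements of $\vec F$. A subgroup larger than $\vec F$ contains an element with any prescribed pair of jumps, and the theorem follows by cancelling jumps two at a time.

## 1. Introduction

Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes powers of $2$. Maps act on the right, so $tf$ is the image of $t$ under $f$.

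For $i\ge0$, the element $x_i$ is the identity on $[0,1-2^{-i}]$. Elsewhere it replaces binary prefixes by the rule
$$1^i00\mapsto1^i0,\qquad 1^i01\mapsto1^i10,\qquad 1^i1\mapsto1^i11.$$
Put
$$G=\{f\in F:\ \log_2 f'(1^-)\text{ is even}\}.$$
Each $x_i$ has slope $1/2$ at $1$. Hence $G$ has index $2$, and a word in the $x_i^{\pm1}$ represents an element of $G$ exactly when its length is even.

Let $D$ be the set of dyadic rationals in $[0,1)$. The *colour* $c(t)\in\mathbb Z/2$ of $t\in D$ is the parity of the number of ones in its finite binary expansion. *Jones' subgroup* [Jo; GS1, Theorem 2] is
$$\vec F=\{f\in F:\ c(tf)=c(t)\text{ for all }t\in D\}.$$

We prove the following results of Golan and Sapir [GS2, Theorems 3.12 and 3.15, Corollaries 3.14 and 3.16]. They answer Savchuk's question [Sa] of whether every maximal subgroup of infinite index in $F$ fixes a point of $(0,1)$.

**Theorem A.** *The subgroups of $F$ containing $\vec F$ are exactly $\vec F$, $G$ and $F$, and $\vec F$ has infinite index in $G$. Thus, for $w\notin\vec F$, the group $\langle\vec F,w\rangle$ is $G$ if the normal form of $w$ has even length, and is $F$ otherwise.*

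**Theorem B.** *There is an isomorphism $\Psi\colon F\to G$ with $\Psi(x_0)=x_0x_2$ and $\Psi(x_1)=x_1x_2$. The group $H=\Psi^{-1}(\vec F)$ is a maximal subgroup of infinite index in $F$ and fixes no point of $(0,1)$. It is generated by three elements and is isomorphic to the Brown–Thompson group $F_3$.*

### Earlier proofs

I know of two earlier routes to Theorem A.

1. The original proof [GS2, §3.1] starts from the generators of $\vec F$ found in [GS1]. It uses a rewriting system, shortest positive representatives of double cosets, a theory of "blocks" in normal forms, and case-by-case computations with words of length two. Seven preparatory statements precede the final argument. Aiello and Nagnibeda [AN] proved an analogous theorem in $F_3$.

2. Golan Polak [G2, §7] proved a maximality theorem for digit sums modulo any prime. That route uses core automata and the generation theorem for $F$, which is itself a main result of [G1, G2]. The recent constructions of maximal subgroups in [GE, G3] also use cores and generation theorems.

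### What is new

The statements are due to Golan and Sapir, and the contribution here is the proof. Theorem A is derived from one transitivity lemma and one identity for finite sets, formula (1) below. The argument uses no generators of $\vec F$, relations, normal forms, automata or generation criterion. It does not use the simplicity of $[F,F]$. For Theorem B, we observe that $\Psi$ is conjugation by a map with two linear pieces.

Sections 2 and 3 rely on only two basic facts from [CFP]. A *standard interval* is an interval $[k2^{-n},(k+1)2^{-n})$ with integers $k,n\ge0$.

* The elements of $F$ are exactly the maps that send the pieces of one finite partition of $[0,1)$ into standard intervals, affinely and in order, onto the pieces of another.
* $F$ is generated by $x_0$ and $x_1$.

The last sentence of Theorem B follows from the known structure of $\vec F$ [GS1, Theorem 1]. We reprove that result in Section 4, so nothing from [GS1] or [GS2] is assumed. The separate results of [GS2] on 2-cores and quasi-residual finiteness are not treated here.

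**Sources of ideas.** Lemma 1 is a coloured version of [CFP, Lemma 4.2]; orbits on tuples are studied much more generally in [G4]. Our jump sets are analogous to the classical cocycle of slope jumps (see [Ka]). The cosets of a different subgroup are encoded in a related way in [HS]. Moving one point of a finite set while fixing the others is a familiar device, used for point stabilizers in [GS2, §4]. For the isomorphism $G\cong F$ and the idea of rescaling, see [BW, BCR]. The trisections of Section 4 are the usual passage from ternary to binary trees [GS1, Re].

## 2. Proof of Theorem A

Give each standard interval in $[0,1)$ the colour of its left endpoint. Two facts are immediate from binary expansions.

**(C1)** The left and right halves of a standard interval of colour $i$ have colours $i$ and $i+1$. In particular, both colours are dense.

**(C2)** The increasing affine map from a standard interval of colour $i$ onto one of colour $j$ adds $i+j$ to the colour of every dyadic point. Indeed, it replaces one binary prefix by another.

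The *pattern* of a finite subset of $D\setminus\{0\}$ is the sequence of colours of its points, read from left to right.

**Lemma 1.** *If $A$ and $B$ have the same pattern, then $Ah=B$ for some $h\in\vec F$.*

*Proof.* The sets $A$ and $B$ cut $[0,1)$ into the same number of half-open intervals. Corresponding intervals $I$ and $I'$ have left endpoints of the same colour.

Partition $I$ into finitely many standard intervals, and halve every piece that has the same colour as the next one. By (C1), the colours now alternate. Do the same for $I'$. Halving the last piece adds one piece and preserves alternation, so we can make the numbers of pieces in $I$ and $I'$ equal. The two sequences of colours then agree.

Map the pieces of $I$ affinely and in order onto those of $I'$. Doing this for every pair $I,I'$ defines $h\in F$ with $Ah=B$, and $h\in\vec F$ by (C2). ∎

### Jumps

For $f\in F$ and $t\in D$, put
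$$\delta_f(t)=c(t)+c(tf)\in\mathbb Z/2.$$
By (C2), $\delta_f$ is constant on each piece of a finite partition into standard intervals. Let $J(f)\subset D\setminus\{0\}$ be the finite set of points at which this step function changes value. We call these points the *jumps* of $f$. For example, $J(x_0)=\{1/2\}$.

Since $\delta_f(0)=0$, we have $J(f)=\varnothing$ if and only if $f\in\vec F$.

For $f,g\in F$ we have $\delta_{f^{-1}g}(tf)=c(tf)+c(tg)=\delta_f(t)+\delta_g(t)$. Taking jumps gives
$$J(f^{-1}g)=\bigl(J(f)\mathbin{\triangle}J(g)\bigr)f,\tag{1}$$
where $\triangle$ denotes symmetric difference. In particular, $J(f^{-1})=J(f)f$. Also, $f\vec F=g\vec F$ if and only if $J(f)=J(g)$.

Near $1$, the element $f$ maps some interval $[1-2^{-m},1)$ onto some $[1-2^{-n},1)$ with slope $2^{m-n}$. These intervals have colours $m$ and $n$ modulo $2$. So $\delta_f$ starts with the value $0$ and ends with the value $m+n$, and therefore
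$$G=\{f\in F:\ |J(f)|\text{ is even}\}.\tag{2}$$
In particular, $\vec F\le G$.

### The argument

Let $K\le F$ strictly contain $\vec F$. Call a set *realized* if it equals $J(k)$ for some $k\in K$. For $h\in\vec F$, formula (1) gives $J(h^{-1}k)=J(k)h$. By Lemma 1,
$$\text{a set with the same pattern as a realized set is realized.}\tag{3}$$

**Step 1. Every pair $\{p<q\}\subset D\setminus\{0\}$ is realized.**

Take $g\in K\setminus\vec F$ and let $a$ be its first jump. Then $g$ preserves colours to the left of $a$, and reverses them at $a$ and just to its right. In particular, $a$ and $ag$ have opposite colours. The first jump of $g^{-1}$ is $ag$. Replacing $(g,a)$ by $(g^{-1},ag)$ if necessary, we may therefore assume that
$$c(ag)=c(q).$$

Choose $b\in D\setminus\{0\}$ of the same colour as $a$, with $b>a$ if $c(p)=c(q)$ and $b<a$ otherwise. Take it so close to $a$ that $a$ is the only jump of $g$ in the closed interval between them.

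Replacing $a$ by $b$ in $J(g)$ does not change the pattern. By (3), the resulting set is $J(k)$ for some $k\in K$. By (1),
$$J(g^{-1}k)=\{ag,bg\}.$$

If $b>a$, both of these points have colour $c(q)$. If $b<a$, then $bg<ag$, and their colours are $c(q)+1$ and $c(q)$ respectively. In either case this realized pair has the pattern of $\{p,q\}$. So $\{p,q\}$ is realized, by (3).

**Step 2. $K$ contains $G$.**

Let $f\in G$. We use induction on $|J(f)|$, which is even by (2). If $J(f)$ is empty, then $f\in\vec F\le K$. Otherwise, Step 1 gives $k\in K$ such that $J(k)$ is a two-point subset of $J(f)$. By (1), $k^{-1}f$ has two fewer jumps than $f$. Hence $k^{-1}f\in K$, and so $f\in K$.

Since $G$ has index $2$, it follows that $K=G$ or $K=F$.

Finally, Step 1 with $K=F$ gives elements with any prescribed pair of jumps. They lie in $G$ by (2), and different pairs give different cosets of $\vec F$. Thus $[G:\vec F]=\infty$. This proves Theorem A. ∎

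## 3. Proof of Theorem B

We pass to the usual half-line model of $F$. Identify $[0,1)$ with $[0,\infty)$ by mapping $[1-2^{-n},1-2^{-n-1})$ affinely onto $[n,n+1)$ for each $n\ge0$. Having slope $2^{-m}$ at $1$ then means being the translation $t\mapsto t+m$ for large $t$.

Thus $F$ becomes the group of piecewise linear homeomorphisms of $[0,\infty)$ that have finitely many breakpoints, all dyadic, have slopes powers of $2$, and are eventually translations by an integer. The subgroup $G$ consists of those for which this integer is even. The element $x_i$ is the identity on $[0,i]$, has slope $2$ on $[i,i+1]$, and is $t\mapsto t+1$ on $[i+1,\infty)$.

Define
$$t\varphi=\max(t,\,2t-2),\qquad \Psi(f)=\varphi^{-1}f\varphi.$$
Conjugation by $\varphi$ or $\varphi^{-1}$ preserves the conditions on breakpoints and slopes. A map $f$ is eventually translation by $m$ if and only if $\varphi^{-1}f\varphi$ is eventually translation by $2m$. So $\Psi$ is an isomorphism from $F$ onto $G$.

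Let $i\in\{0,1\}$. On $[0,2]$ the map $\varphi^{-1}$ is the identity, and $x_i$ maps $[0,2]$ onto $[0,3]$, where $\varphi$ agrees with $x_2$. On $[2,\infty)$, both $\Psi(x_i)$ and $x_ix_2$ are translation by $2$. Hence $\Psi(x_i)=x_ix_2$. In particular, $G=\langle x_0x_2,x_1x_2\rangle$, which is the definition of $G$ in [GS2].

By Theorem A, $\vec F$ is maximal and of infinite index in $G$. Therefore
$$H=\Psi^{-1}(\vec F)=\varphi\vec F\varphi^{-1}$$
is maximal and of infinite index in $F$.

On $[0,1)$, the element $x_0x_1$ replaces prefixes by the rule
$$00\mapsto0,\qquad 010\mapsto10,\qquad 011\mapsto110,\qquad 1\mapsto111.$$
It preserves colours, so it lies in $\vec F$. It fixes no interior point, because $tx_0>t$ and $tx_1\ge t$ for every interior point $t$. Its conjugate $\varphi x_0x_1\varphi^{-1}\in H$ therefore fixes no interior point either.

Since $H\cong\vec F$, the last sentence of Theorem B follows from Proposition 2 below. ∎

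## 4. The structure of $\vec F$

This section is not needed for maximality. It gives the isomorphism type of $H$, and shows that our $\vec F$ is the group that [GS2] describes by generators.

**Proposition 2** ([GS1]). *$\vec F=\langle x_0x_1,\,x_1x_2,\,x_2x_3\rangle\cong F_3$.*

*Proof.* Transport the colouring to the half-line. Then $[n,n+1)$ has colour $n$ modulo $2$, and (C1) and (C2) still hold.

A *subdivision* is a partition of $[0,\infty)$ into standard intervals, all but finitely many of length $1$. Number its pieces from left to right, starting at $0$. Call it *alternating* if consecutive pieces have different colours. For a subdivision $P$, let $f_P\in F$ map piece $n$ affinely onto $[n,n+1)$. By (C2), $f_P\in\vec F$ if $P$ is alternating. The subdivision $U$ into unit intervals is alternating, and $f_U=1$.

To *trisect* a piece is to halve it and then halve its right half. This replaces a colour $i$ by $i,i+1,i$. So if $P'$ comes from $P$ by trisecting piece $n$, then $P'$ is alternating exactly when $P$ is. Moreover,
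$$f_{P'}=f_Pz_n,\qquad\text{where } z_n=x_nx_{n+1},$$
because halving piece $n$ multiplies $f_P$ on the right by $x_n$. Taking $P=U$ shows that $z_n\in\vec F$.

We claim that every alternating $P$ arises from $U$ by trisections. By induction, it suffices to undo one trisection when $P\ne U$. A shortest piece is then one half of a standard interval $I$, whose other half is also a piece. Let $I$ have colour $i$. Its halves have colours $i,i+1$, so by alternation the right endpoint of $I$ has colour $i$.

The endpoints of a unit interval have different colours, and so do those of a left half. Hence $I$ is a right half, and the matching left half $L$ has colour $i+1$. If $L$ were not a piece, its two halves would be pieces, by minimality of length. The second would have colour $i$, contradicting alternation. So $L$ and the two halves of $I$ form a trisection, which proves the claim.

Now let $f\in\vec F$. It maps the pieces of some subdivision $P$ affinely onto those of a subdivision $Q$, and corresponding pieces have the same colour. In both subdivisions, halve the finitely many pieces that have the same colour as the next piece. Then $P$ and $Q$ are alternating and $f=f_Pf_Q^{-1}$. By the claim, the $z_n$ generate $\vec F$.

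The map $z_i$ is translation by $2$ on $[i+1,\infty)$, and $z_j$ is supported in $[j,\infty)$. Therefore
$$z_i^{-1}z_jz_i=z_{j+2}\qquad(i<j).\tag{4}$$
It follows that $z_0,z_1,z_2$ generate $\vec F$, and that $\vec F$ is not abelian.

Finally, we use two standard facts from [Br, §4]: the relations (4) present $F_3$, and every proper quotient of $F_3$ is abelian. As $\vec F$ is a nonabelian quotient of $F_3$, it is isomorphic to $F_3$. ∎
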